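\documentclass[11pt,a4paper]{article}

\usepackage[english]{babel}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{geometry}

\newtheorem{myDef}{Definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{claim}{Claim}

\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{\Large The sharp Kohayakawa-Nagle-R{\"o}dl-Schacht bound for long subdivisions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Kohayakawa-Nagle-R{\"o}dl-Schacht (KNRS) conjecture compares the number of copies of a graph in a locally dense host of density $d$ with its number in a random host.
Chen, Lin and Ma showed that if $H$ satisfies the conjecture, then its $2k$-subdivision satisfies it up to a factor $2^{-v(H)-2ke(H)}$, and they removed this factor when $H$ is regular.
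We obtain the following improvements.
\begin{itemize}
\item If $H$ satisfies the conjecture, even only for nearly regular hosts, then its $\ell$-subdivision satisfies the sharp bound at density $d$ for every $\ell\geq 400\log(2/d)$. The degrees of $H$ are arbitrary, and the threshold does not depend on $H$.
\item For all $k$ and $d$, the factor above can be replaced by $\exp(-v(H))$.
\item All balanced subdivisions of weighted-KNRS graphs, and in particular of cographs, satisfy the conjecture at every density.
\end{itemize}
The main step shows that a long odd power of a locally dense kernel is bounded below by a nonnegative positive semidefinite kernel, with no loss in density.
We do not settle the sharp bound for an arbitrary KNRS graph when $d$ is exponentially small in $k$.
\end{abstract}

\section{Introduction}
For graphs $H$ and $G$, let $t(H,G)$ be the proportion of the maps $V(H)\to V(G)$ that send edges to edges.
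We write $v(H)$ and $e(H)$ for the numbers of vertices and edges of $H$.
The {\it $\ell$-subdivision} $H^{(\ell)}$ arises from $H$ by placing $\ell$ new vertices on each edge, and these graphs are the {\it balanced subdivisions} of $H$.
Logarithms are natural.

\subsection{Background}
A bipartite graph $H$ is {\it Sidorenko} if $t(H,G)\geq t(K_2,G)^{e(H)}$ for all $G$.
Sidorenko~\cite{S93} conjectured that all bipartite graphs have this property, and a counterexample has recently been announced~\cite{OpenAI}.
For non-bipartite $H$, such a bound requires an assumption on the host.
Call $G$ {\it $(\rho,d)$-dense} if each $X\subseteq V(G)$ with $|X|\geq\rho\, v(G)$ spans at least $d|X|^2/2$ edges.

\begin{conj}[Kohayakawa, Nagle, R{\"o}dl and Schacht~\cite{KNRS10}]\label{knrs}
Given a graph $H$ and $d,\varepsilon>0$, there is $\rho>0$ such that all large $(\rho,d)$-dense graphs $G$ satisfy $t(H,G)\geq(1-\varepsilon)d^{e(H)}$.
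\end{conj}

A graph for which this holds is called {\it KNRS}.
Examples include complete multipartite graphs~\cite{KNRS10}, odd cycles~\cite{Re14}, and the graphs produced by the gluing operations of J.~Lee~\cite{L21} and of Brada{\v c}, Sudakov and Wigderson~\cite{BSW}.
More recently, H.~Lee~\cite{HLee} added all cographs, and Li~\cite{Li} added all generalized theta graphs and many chordal graphs.

Two weaker properties have been studied.
A graph is {\it weakly-KNRS}~\cite{CLM} if the bound holds with $1-\varepsilon$ replaced by a constant $c_H>0$ independent of $d$.
It is {\it regular-KNRS}~\cite{BSW} if the bound holds for those hosts in which, in addition, all but $\rho\,v(G)$ vertices have degree $(d\pm\rho)v(G)$.
KNRS implies weakly-KNRS, which implies regular-KNRS (see~\cite{CLM}).

Conlon, Kim, Lee and Lee~\cite{CKLL18} proved that the $1$-subdivision of a KNRS graph is Sidorenko.
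Brada{\v c} et al.~\cite{BSW} proved that balanced subdivision preserves the regular-KNRS property.
The starting point of this paper is the following theorem.

\begin{thm}[Chen, Lin and Ma~\cite{CLM}]\label{thm:CLM}
Let $H$ be KNRS and $k\geq1$. Then $H^{(2k-1)}$ is Sidorenko, and $H^{(2k)}$ is weakly-KNRS, with any constant smaller than $2^{-v(H)-2ke(H)}$. If $H$ is also regular, then $H^{(2k)}$ is KNRS.
\end{thm}

The statement about $H^{(2k-1)}$ was found independently, in a more general form, by Im, Li and Liu~\cite{ILL}.
It remains true for regular-KNRS graphs $H$, by~\cite{BSW} and a result of Zhao~\cite{Z1}.
Thus the remaining issue concerns $H^{(2k)}$, where edges become paths of odd length.
Chen, Lin and Ma suspected that the constant is never needed.

\begin{conj}[see \cite{CLM}, Section 4]\label{conj:CLM}
If $H$ is KNRS, then so is $H^{(2k)}$ for every $k\geq1$.
\end{conj}

\subsection{KNRS at a given density}
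Conjecture~\ref{knrs} makes a separate assertion for each $d$, and it will be useful to name it.

\begin{myDef}
A graph $F$ is KNRS at density $d$ if for each $\varepsilon>0$ there is $\rho>0$ such that all large $(\rho,d)$-dense graphs $G$ satisfy $t(F,G)\geq(1-\varepsilon)d^{e(F)}$.
\end{myDef}

We also use the {\it weighted-KNRS} property of Li~\cite{Li}, a strengthening of the KNRS property in which each vertex of $H$ carries its own weight function. It is defined in Section~\ref{sec:limits}.

\subsection{Our results}
Our main theorem removes both the constant and the regularity of $H$ from Theorem~\ref{thm:CLM} once the paths have length logarithmic in $1/d$.
It needs only the weakest of the three properties above.

\begin{thm}\label{thm:main}
Let $d\in(0,1]$ and $\ell\geq400\log(2/d)$. If $H$ is regular-KNRS, then $H^{(\ell)}$ is KNRS at density $d$.
\end{thm}

Random hosts show that the resulting bound is best possible.
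At any fixed density, Theorem~\ref{thm:main} proves Conjecture~\ref{conj:CLM} for all graphs $H$ and all but finitely many $k$, with one threshold serving every $H$.
It also strengthens the subdivision theorem of~\cite{BSW}: in this range, the host need not be nearly regular.

Our second theorem holds at all densities.

\begin{thm}\label{thm:all}
Let $k\geq1$.
\begin{itemize}
\item[(a)] If $H$ is KNRS, then $H^{(2k)}$ is weakly-KNRS with any constant smaller than $\exp(-v(H))$.
\item[(b)] If $H$ is weighted-KNRS, then $H^{(2k)}$ is KNRS.
\end{itemize}
\end{thm}

The constant in (a) does not decay with $k$.
Part (b) is a short step from the arguments of~\cite{CLM} and Li's definition.
After showing that joins preserve the weighted-KNRS property, we obtain the following extension of the corollary in~\cite{CLM} about cliques.

\begin{cor}\label{cor:classes}
All balanced subdivisions of the following graphs are KNRS: cographs (including all complete multipartite graphs), wheels, $K_4$-free chordal graphs, and graphs whose blocks are cliques or cycles.
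\end{cor}

These results do not prove Conjecture~\ref{conj:CLM} in full. They leave open the densities $d<2\exp(-k/200)$ for irregular KNRS graphs that are not weighted-KNRS, if such graphs exist.

Let us indicate the idea behind Theorem~\ref{thm:main}.
Irregular degrees are usually handled by the tensor power trick, but tensor products do not preserve local density~\cite[Proposition 5.1]{BSW}.
They do preserve positive semidefiniteness.
We show that the kernel counting walks of length $2k+1$ in a locally dense host is pointwise at least a nonnegative positive semidefinite kernel of density $d^{2k+1}$ (Theorem~\ref{thm:dom}).
To find it, we thin out the host by semidefinite duality, so that its negative eigenvalues are well above $-d$ while its density stays at least $d$.
The negative eigenvalues become negligible in a long walk, and we cancel them by a correction that the walk count itself dominates.

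Section 2 collects notation and lemmas, and Section 3 contains the proofs of the results above.
Section 4 discusses the remaining range.

\section{Preliminaries}
Isolated vertices do not affect homomorphism densities, so we assume that $H$ has none whenever it is subdivided. In particular, $v(H)\leq2e(H)$.

\subsection{Graph limits}\label{sec:limits}
We refer to~\cite{LL12} for background.
A {\it graphon} is a symmetric measurable function $W:[0,1]^2\to[0,1]$.
It is {\it $d$-locally dense} if $\int_{S\times S}W\geq d|S|^2$ for all measurable $S$, and {\it $d$-regular} if $\int W(x,y)\,dy=d$ for almost all $x$.
For bounded measurable functions $f_v\geq0$, $v\in V(H)$, put
$$t\big(H,W;(f_v)\big)=\int\prod_{uv\in E(H)}W(x_u,x_v)\prod_{v\in V(H)}f_v(x_v)\,dx_v.$$
We write $t(H,W)$ when every $f_v$ equals $1$.

A graph $H$ is KNRS exactly when $t(H,W)\geq d^{e(H)}$ for all $d$ and all $d$-locally dense graphons $W$.
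It is regular-KNRS exactly when this holds for those $W$ that are also $d$-regular (see \cite[Lemma 2.6 and Section 4]{BSW}).

\begin{myDef}[Li~\cite{Li}]
An $n$-vertex graph $H$ is weighted-KNRS if for all $d$, all $d$-locally dense graphons $W$ and all bounded measurable $f_v\geq0$,
$$t\big(H,W;(f_v)\big)\geq d^{e(H)}\Big(\int\prod_{v\in V(H)}f_v(x)^{1/n}\,dx\Big)^{n}.$$
\end{myDef}

When the weights are all equal, this inequality follows from the KNRS property.
The case $H=K_2$ is the graphon form of Reiher's inequality~\cite{Re14}.

\begin{lem}[\cite{BSW}, Lemmas 2.8 and 2.10]\label{lem:reiher}
Let $W$ be a $d$-locally dense graphon and let $h\geq0$ be bounded and measurable. Then $\iint h(x)W(x,y)h(y)\,dx\,dy\geq d(\int h)^2$.
If $H$ is KNRS and $f_v=h$ for all $v$, then $t(H,W;(f_v))\geq d^{e(H)}(\int h)^{v(H)}$.
\end{lem}

\subsection{Finite kernels}
Most of our work takes place on a finite set $\Omega$ with the uniform probability measure.
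Integrals over $\Omega$ are averages, and $\ip uw=\int uw$.
A {\it kernel} is a symmetric function $K:\Omega^2\to\mathbb R$, and we identify it with a step function on $[0,1]^2$.
It acts on functions by $(Ku)(x)=\int K(x,y)u(y)\,dy$.
We write $K^s$ for the kernel of the $s$-th power of this operator, $\|K\|$ for its operator norm on $L^2(\Omega)$, and $I$ for the identity operator.
The {\it density} of $K$ is $\int K=\ip{\one}{K\one}$.
The relation $K\leq K'$ is pointwise, while $K\preceq K'$ means that $K'-K$ is positive semidefinite.

A kernel $W\geq0$ is {\it $d$-locally dense} if
\begin{equation}\label{eq:LD}
\ip h{Wh}\geq d\Big(\int h\Big)^2\qquad\text{for all }h:\Omega\to[0,\infty).
\end{equation}
By Lemma~\ref{lem:reiher}, this agrees with the definition for graphons. Note that \eqref{eq:LD} forces $W(x,x)\geq d$.
Integrating out the subdividing vertices gives
\begin{equation}\label{eq:sub}
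t(H^{(\ell)},W)=t(H,W^{\ell+1}).
\end{equation}
We will use the Blakley--Roy inequality~\cite{BR65}, which states that $\int K^s\geq(\int K)^s$ for every kernel $K\geq0$ and $s\geq1$.

The next lemma is the usual compactness argument (compare~\cite[Lemma 2.6]{BSW}), stated for a single density.

\begin{lem}\label{lem:reduce}
Fix a graph $F$ and $c,d\in(0,1]$. Suppose that $t(F,W)\geq c\,d^{e(F)}$ for every $d$-locally dense kernel $W$ with values in $[0,1]$.
Then for each $\varepsilon>0$ there is $\rho>0$ such that all large $(\rho,d)$-dense graphs $G$ satisfy $t(F,G)\geq(1-\varepsilon)c\,d^{e(F)}$.
\end{lem}

\begin{proof}
Otherwise there are $(1/n,d)$-dense graphs $G_n$ with $v(G_n)\geq n$ that violate the conclusion.
After passing to a subsequence and relabelling vertices, their step functions $W_{G_n}$ converge in cut norm to a graphon $W$, and $t(F,W)<c\,d^{e(F)}$.

Let $S\subseteq[0,1]$ have positive measure.
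Select each vertex of $G_n$ independently, with probability equal to the proportion of its interval that lies in $S$.
With high probability $(|S|+o(1))v(G_n)$ vertices are selected, and the expected number of edges among the selected vertices is $\frac12v(G_n)^2\int_{S\times S}W_{G_n}$.
Hence $W$ is $d$-locally dense.
By Lemma~\ref{lem:reiher}, its averages over the dyadic grids are $d$-locally dense kernels.
They converge to $W$ in $L^1$, so $t(F,W)\geq c\,d^{e(F)}$, a contradiction.
\end{proof}

\subsection{Doubly nonnegative kernels}
A kernel $P$ is {\it doubly nonnegative} if $P\geq0$ and $P\succeq0$.
Recall Schur's theorem that a pointwise product of positive semidefinite kernels is positive semidefinite.
Homomorphism densities in doubly nonnegative kernels were studied by Sidorenko~\cite{S21}, and the link between positive semidefiniteness and the regular-KNRS property is due to~\cite{BSW}.
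The following lemma is an instance of the tensor power trick. See Zhao~\cite{Z2} for a systematic treatment of this trick for doubly nonnegative kernels.

\begin{lem}\label{lem:dnn}
If $H$ is regular-KNRS and $P$ is a doubly nonnegative kernel, then $t(H,P)\geq(\int P)^{e(H)}$.
\end{lem}

\begin{proof}
By scaling we may assume that $P\leq1$, and we may assume that $p=\int P>0$.
The kernel $P_n(\mathbf x,\mathbf y)=\prod_{i=1}^nP(x_i,y_i)$ on $\Omega^n$ is doubly nonnegative.
Permuting coordinates splits $\Omega^n$ into $m\leq(n+1)^{|\Omega|}$ orbits.
Since $u\mapsto\ip u{P_nu}^{1/2}$ is a seminorm, the triangle inequality yields an orbit $T$ with
$$\beta:=\ip{\one_T}{P_n\one_T}\geq p^n/m^2.$$
Let $\tau=|T|/|\Omega|^n$, and let $U$ be the restriction of $P_n$ to $T$, where $T$ carries its own uniform probability measure.
By symmetry, $U$ is $\beta/\tau^2$-regular.
As $U\succeq0$ and $\one$ is an eigenvector of $U$, subtracting the constant $\beta/\tau^2$ from $U$ leaves a positive semidefinite kernel.
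So $U$ is $\beta/\tau^2$-locally dense, and
$$t(H,P)^n=t(H,P_n)\geq\tau^{v(H)}t(H,U)\geq\tau^{v(H)-2e(H)}\beta^{e(H)}\geq\big(p^n/m^2\big)^{e(H)}.$$
Take $n$-th roots and let $n\to\infty$.
\end{proof}

\section{The proofs}
Theorem~\ref{thm:main} will follow from Lemma~\ref{lem:dnn} and the next statement, which does not involve $H$.

\begin{thm}\label{thm:dom}
Let $d\in(0,1]$ and $k\geq200\log(2/d)$. For every $d$-locally dense kernel $W$ with values in $[0,1]$, there is a doubly nonnegative kernel $P$ with $P\leq W^{2k+1}$ and $\int P\geq d^{2k+1}$.
\end{thm}

We prepare two lemmas, both normalized to local density $1$.
The first controls negative eigenvalues.
Its second part uses Gaussian rounding, in the spirit of Karger, Motwani and Sudan~\cite{KMS98}.

\begin{lem}\label{lem:spectrum}
Let $W$ be a $1$-locally dense kernel with $W\leq B$. Put $\Lambda=\|W\|$ and $s=\int W-1\geq0$.
\begin{itemize}
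\item[(a)] We have $W\succeq-(B^2s)^{1/3}I$.
\item[(b)] There is a kernel $V$ with $0\leq V\leq W$, $\int V\geq1$ and $V\succeq-\frac12(\Lambda+\log2)I$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Suppose that $W\psi=-\eta\psi$ with $\eta>0$ and $\|\psi\|_2=1$.
Then $\eta|\psi|\leq B\|\psi\|_1\leq B$, so $h=\eta\psi/B$ takes values in $[-1,1]$.
Adding the inequalities \eqref{eq:LD} for $\one+h$ and $\one-h$ gives $\int W+\ip h{Wh}\geq1$.
As $\ip h{Wh}=-\eta^3/B^2$, we get $\eta^3\leq B^2s$.

(b) Put $b=\frac12\log2$ and $\kappa=\Lambda/2+b$, and suppose that no such $V$ exists.
Then the compact convex set of pairs $(V+\kappa I,\int V-1)$, over all kernels $0\leq V\leq W$, misses the closed convex cone $\{(K,\theta):K\succeq0,\ \theta\geq0\}$.
This cone is self-dual. So there are a kernel $Z\succeq0$ and a number $\theta\geq0$ such that, with $r(x)=Z(x,x)$,
$$\iint V(x,y)Z(x,y)\,dx\,dy+\kappa\int r+\theta\Big(\int V-1\Big)<0\qquad\text{whenever }0\leq V\leq W.$$
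By compactness we may increase $\theta$ slightly, and then rescale so that $\theta=1$.
Choosing $V=W$ where $1+Z>0$, and $V=0$ elsewhere, we obtain
\begin{equation}\label{eq:dual}
\iint W(x,y)\big(1+Z(x,y)\big)_+\,dx\,dy+\kappa\int r<1,
\end{equation}
where $a_+=\max(a,0)$.

Write $Z(x,y)=z_x\cdot z_y$ with Euclidean vectors $z_x$, so that $r(x)=|z_x|^2$.
For a standard Gaussian vector $g$, define the positive random function $h(x)=\exp\big(\sqrt b\,g\cdot z_x-b\,r(x)\big)$. Then
$$\mathbb E\,h(x)=\exp\big(-b\,r(x)/2\big)\quad\text{and}\quad\Gamma(x,y):=\mathbb E\,h(x)h(y)=\exp\big(-b|z_x-z_y|^2/2\big).$$
By \eqref{eq:LD} and Jensen's inequality,
\begin{equation}\label{eq:gauss}
\iint W(x,y)\Gamma(x,y)\,dx\,dy\geq\mathbb E\Big(\int h\Big)^2\geq\Big(\int\exp(-br/2)\Big)^2\geq\exp\Big(-b\int r\Big)\geq1-b\int r.
\end{equation}
We next check that
\begin{equation}\label{eq:pointwise}
\Gamma(x,y)\leq\big(1+Z(x,y)\big)_++\tfrac12\sqrt{r(x)r(y)}.
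\end{equation}
If $Z(x,y)\geq0$, this holds because $\Gamma\leq1$.
Suppose that $Z(x,y)=-u<0$. Then $u\leq\sqrt{r(x)r(y)}$ and $|z_x-z_y|^2=r(x)+r(y)+2u\geq4u$, so $\Gamma(x,y)\leq2^{-u}$.
For $u\leq1$, convexity gives $2^{-u}\leq1-u/2=(1-u)+u/2$. For $u\geq1$ we have $2^{-u}\leq u/2$.
This proves \eqref{eq:pointwise}.

Finally, $\ip{\sqrt r}{W\sqrt r}\leq\Lambda\int r$.
Hence \eqref{eq:gauss} and \eqref{eq:pointwise} give $\iint W\cdot(1+Z)_+\geq1-(b+\Lambda/2)\int r$, contrary to \eqref{eq:dual}.
\end{proof}

The second lemma supplies the correction.
The number of walks of length two between two vertices need not be bounded by a multiple of the number of longer odd walks, but its square is, under suitable degree conditions.
Squaring pointwise, with the right normalization, only increases a kernel of this type in the order $\preceq$.

\begin{lem}\label{lem:correction}
Let $W$ be a $1$-locally dense kernel with $W\leq B$, let $k\geq1$ and $\delta>0$, and put $f=W^{k-1}\one$.
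Let $Q:\Omega^2\to\mathbb R$ be a function, not necessarily symmetric, such that
\begin{itemize}
\item $0\leq Q\leq W$, and $Q(x,z)=0$ whenever $f(z)<\delta$;
\item for each $x$, the number $a(x)=\int Q(x,z)\,dz$ is either $0$ or at least $\delta$.
\end{itemize}
Then there is a kernel $E$ with $E\succeq QQ^*$ and $0\leq E\leq B^2\delta^{-4}W^{2k+1}$.
\end{lem}

\begin{proof}
Let $C=QQ^*$, that is, $C(x,y)=\int Q(x,z)Q(y,z)\,dz$, and let $T=\{x:a(x)>0\}$. Note that $C$ vanishes outside $T\times T$.
Define
$$E(x,y)=\frac{C(x,y)^2}{a(x)a(y)}\quad\text{on }T\times T,$$
and $E=0$ elsewhere.
For every $u$ we have $\ip u{Cu}=\|Q^*u\|_2^2\geq\ip{Q^*u}{\one}^2=\ip ua^2$.
So $C(x,y)-a(x)a(y)$ is positive semidefinite. On $T\times T$,
$$E(x,y)-C(x,y)=C(x,y)\cdot\big(C(x,y)-a(x)a(y)\big)\cdot\frac1{a(x)a(y)}$$
is a pointwise product of three positive semidefinite kernels. Therefore $E\succeq C$.

For the upper bound, fix $x,y$ and put $m(z)=\min\{W(x,z),W(y,z)\}$.
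The first assumption gives $Q(x,z)Q(y,z)\leq B\,m(z)f(z)/\delta$, whence $C(x,y)\leq B\ip mf/\delta$.
On the other hand, \eqref{eq:LD} applied to $W^{k-1}m$ gives
$$W^{2k+1}(x,y)\geq\ip m{W^{2k-1}m}\geq\Big(\int W^{k-1}m\Big)^2=\ip mf^2.$$
Thus $E(x,y)\leq\delta^{-2}C(x,y)^2\leq B^2\delta^{-4}W^{2k+1}(x,y)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:dom}]
Replace $W$ by $W/d$ and put $B=2/d\geq2$.
Now $W$ is $1$-locally dense, $W\leq B$ and $k\geq200\log B>138$.
We need a doubly nonnegative $P\leq W^{2k+1}$ with $\int P\geq1$.
Let $\Lambda=\|W\|$ and $s=\int W-1$, so that $0\leq s\leq\Lambda-1$.

\begin{claim}\label{cl:large}
The kernel $P$ exists if $\Lambda^k\geq B^3$ or $s=0$.
\end{claim}

\begin{proof}
If $s=0$, then $W\succeq0$ by Lemma~\ref{lem:spectrum}(a), and we take $P=W^{2k+1}$.
Suppose that $\Lambda^k\geq B^3$, and define
$$O(x,y)=\int\min\{W^k(x,z),W^k(y,z)\}\,dz,\qquad P(x,y)=O(x,y)^2.$$
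The identity $\min\{\alpha,\beta\}=\int_0^\infty\one_{\alpha>\tau}\one_{\beta>\tau}\,d\tau$ for $\alpha,\beta\geq0$ shows that $O\succeq0$, so $P$ is doubly nonnegative.
Applying \eqref{eq:LD} to the function $z\mapsto\min\{W^k(x,z),W^k(y,z)\}$ gives $P\leq W^{2k+1}$.

The rows of $W$ have $L^2$ norm at most $B$, so all values of $W^k$ are at most $M=B^2\Lambda^{k-2}$.
Since $\min\{\alpha,\beta\}\geq\alpha\beta/M$ on $[0,M]^2$, we have $O\geq W^{2k}/M$.
Let $\phi\geq0$ be a unit eigenvector of $W$ with eigenvalue $\Lambda$.
Then $1\leq\Lambda=\ip\phi{W\phi}\leq B(\int\phi)^2$, and so $\int W^{2k}\geq\Lambda^{2k}(\int\phi)^2\geq\Lambda^{2k}/B$.
It follows that $\int O\geq\Lambda^k/B^3\geq1$, and hence $\int P\geq1$.
\end{proof}

From now on we assume that $\Lambda^k<B^3$ and $s>0$. In particular, $\Lambda<\exp(3/200)<1.02$.

\begin{claim}\label{cl:thin}
There are a kernel $V$ with $0\leq V\leq W$ and a number $\eta\geq0$ such that
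$$\int V\geq1+\frac s{10},\qquad V\succeq-\eta I,\qquad\eta^{2k-1}\leq s^5B^{-30}.$$
\end{claim}

\begin{proof}
Suppose first that $s\leq B^{-4}$.
Take $V=W$ and $\eta=s^{1/6}\geq(B^2s)^{1/3}$, and apply Lemma~\ref{lem:spectrum}(a).
As $2k-1\geq75$, we get $\eta^{2k-1}\leq s^{25/2}\leq s^5B^{-30}$.

Suppose next that $s>B^{-4}$.
Lemma~\ref{lem:spectrum}(b) gives $0\leq V_0\leq W$ with $\int V_0\geq1$ and $V_0\succeq-0.857\,I$.
Put $V=0.9\,V_0+0.1\,W$.
Then $\int V\geq1+s/10$. Since $W\succeq-1.02\,I$, we also have $V\succeq-\eta I$ with $\eta=7/8$.
Finally, $2k-1\geq375\log B$ and $375\log(8/7)>50$, so $\eta^{2k-1}\leq B^{-50}\leq s^5B^{-30}$.
\end{proof}

To meet the assumptions of Lemma~\ref{lem:correction}, we discard a few walks. Set
$$\delta=sB^{-7},\qquad f=W^{k-1}\one,\qquad S=\{z:f(z)\geq\delta\},\qquad T=\{x:(V\one_S)(x)\geq\delta\},$$
and let $Q(x,z)=\one_T(x)V(x,z)\one_S(z)$.
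The kernel $R=QV^{2k-1}Q^*$ satisfies $0\leq R\leq W^{2k+1}$.

\begin{claim}\label{cl:mass}
We have $\int R\geq1+s$.
\end{claim}

\begin{proof}
Give a walk $x_0x_1\cdots x_{2k+1}$ the weight $\prod_iV(x_i,x_{i+1})$.
By the Blakley--Roy inequality, the total weight of all walks is $\int V^{2k+1}\geq(1+s/10)^{2k+1}\geq1+5s$.
The quantity $\int R$ is the weight of the walks with $x_0,x_{2k+1}\in T$ and $x_1,x_{2k}\in S$.
We bound the weight lost at each end, using $\|W^j\one\|_\infty\leq B\|W^{j-1}\one\|_2\leq B\Lambda^{j-1}$ for $j\geq1$.

For $z\notin S$ we have $(W^{2k}\one)(z)\leq f(z)\|W^{k+1}\one\|_\infty\leq\delta B^4$.
So the walks with $x_1\notin S$ have weight
$$\int_{\Omega\setminus S}(V\one)(z)\,(V^{2k}\one)(z)\,dz\leq\delta B^5\leq s.$$
The walks with $x_1\in S$ and $x_0\notin T$ have weight
$$\int_{\Omega\setminus T}\int_SV(x,z)\,(V^{2k}\one)(z)\,dz\,dx\leq\delta\,\|W^{2k}\one\|_\infty\leq\delta B^7=s.$$
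The other end is symmetric, so the total loss is at most $4s$.
\end{proof}

Let $E$ be the kernel given by Lemma~\ref{lem:correction} for this $Q$, and put $P_0=R+\eta^{2k-1}E\geq0$.
Since $2k-1$ is odd, $V^{2k-1}\succeq-\eta^{2k-1}I$. Therefore
$$P_0\succeq\eta^{2k-1}(E-QQ^*)\succeq0.$$
Moreover, Claim~\ref{cl:thin} gives $\eta^{2k-1}B^2\delta^{-4}=\eta^{2k-1}B^{30}s^{-4}\leq s$, so $P_0\leq(1+s)W^{2k+1}$.
By Claim~\ref{cl:mass}, $\int P_0\geq1+s$.
Thus $P=P_0/(1+s)$ has all the required properties.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
Let $W$ be a $d$-locally dense kernel with values in $[0,1]$.
There is a doubly nonnegative $P\leq W^{\ell+1}$ with $\int P\geq d^{\ell+1}$.
Indeed, for even $\ell$ this is Theorem~\ref{thm:dom}, and for odd $\ell$ we take $P=W^{\ell+1}$ and use the Blakley--Roy inequality.
By \eqref{eq:sub} and Lemma~\ref{lem:dnn},
$$t(H^{(\ell)},W)=t(H,W^{\ell+1})\geq t(H,P)\geq d^{(\ell+1)e(H)}=d^{e(H^{(\ell)})}.$$
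Lemma~\ref{lem:reduce} completes the proof.
\end{proof}

We turn to the results that hold at all densities.
The normalization in the next proof is taken from~\cite{CLM}.
The estimate \eqref{eq:log} is a Caro--Wei type inequality, and also follows from~\cite[Lemma 3.1]{Li}.

\begin{proof}[\bf Proof of Theorem~\ref{thm:all}]
Let $W$ be a $d$-locally dense kernel with values in $[0,1]$, and write $n=v(H)$ and $m=e(H)$.
The function $f=W^k\one$ is positive, because the diagonal of $W$ is.
We first show that
\begin{equation}\label{eq:log}
\int\log f\geq k\log d.
\end{equation}
Given a positive function $g$, put $h=g/(Wg)$. By \eqref{eq:LD}, the AM--GM inequality and the symmetry of $W$,
$$d\Big(\int h\Big)^2\leq\iint\frac{W(x,y)g(x)g(y)}{(Wg)(x)\,(Wg)(y)}\,dx\,dy\leq\iint\frac{W(x,y)g(x)g(y)}{(Wg)(x)^2}\,dx\,dy=\int h.$$
So $\int h\leq1/d$, and Jensen's inequality gives $\int\log(Wg)\geq\int\log g+\log d$.
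Applying this $k$ times, starting from $g=\one$, proves \eqref{eq:log}.

Define $U(x,y)=W^{2k+1}(x,y)/(f(x)f(y))$. Since $W\leq1$, this kernel has values in $[0,1]$.
For $h\geq0$, the function $g=W^k(h/f)$ satisfies $\int g=\int h$ and $\ip h{Uh}=\ip g{Wg}$.
Hence $U$ is $d$-locally dense. By \eqref{eq:sub},
\begin{equation}\label{eq:weights}
t(H^{(2k)},W)=t\big(H,U;(f^{\deg v})\big).
\end{equation}

For (a), let $u(x)$ be the measure of the set $A_x=\{y:f(y)\geq f(x)\}$.
Restricting all variables in \eqref{eq:weights} to $A_x$ and using Lemma~\ref{lem:reiher}, we get
$$t(H^{(2k)},W)\geq d^m f(x)^{2m}u(x)^n\qquad\text{for every }x\in\Omega.$$
List $\Omega$ in decreasing order of $f$. The $i$-th point has $u\geq i/|\Omega|$, so $\int\log u\geq\int_0^1\log\tau\,d\tau=-1$.
Taking logarithms, averaging over $x$ and using \eqref{eq:log} now gives $t(H^{(2k)},W)\geq\exp(-n)\,d^{(2k+1)m}$.

For (b), the weighted-KNRS property, Jensen's inequality and \eqref{eq:log} give
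$$t(H^{(2k)},W)\geq d^m\Big(\int f^{2m/n}\Big)^n\geq d^m\exp\Big(2m\int\log f\Big)\geq d^{(2k+1)m}.$$
Both parts now follow from Lemma~\ref{lem:reduce}.
\end{proof}

The {\it join} of two disjoint graphs is formed by adding all edges between them.
H.~Lee~\cite{HLee} showed that joins preserve the KNRS property, and the next lemma is a weighted version of his argument.

\begin{lem}\label{lem:join}
The join $H$ of two weighted-KNRS graphs $H_1$ and $H_2$ is weighted-KNRS.
\end{lem}

\begin{proof}
Let $a=v(H_1)$, $b=v(H_2)$ and $n=a+b$. Let $W$ be a $d$-locally dense graphon.
By adding a small constant and passing to the limit, we may assume that the weights $f_v$ are bounded away from zero.
Let $g_i$ be the geometric mean of the weights on $H_i$, and put $G=g_1^{a/n}g_2^{b/n}=\prod_vf_v^{1/n}$.

Fix the variables $x_1,\dots,x_a$ of $H_1$, and apply the weighted-KNRS property of $H_2$ to the weights $f_v(y)\prod_iW(x_i,y)$.
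This deletes the edges of $H_2$ and replaces its weights by $g_2$, at the cost of a factor $d^{e(H_2)}$.
Doing the same for $H_1$, we obtain
$$t\big(H,W;(f_v)\big)\geq d^{e(H_1)+e(H_2)}J,\qquad J=\int\prod_{i,j}W(x_i,y_j)\prod_{i=1}^ag_1(x_i)\,dx_i\prod_{j=1}^bg_2(y_j)\,dy_j.$$
Let $\nu$ be the probability measure with density proportional to $G$.
Put $p=(g_1/G)^{1/b}$, so that $1/p=(g_2/G)^{1/a}$, and let $A(x,y)=W(x,y)p(x)/p(y)$.
Two applications of Jensen's inequality give
$$J=\Big(\int G\Big)^n\int\prod_{i,j}A(x_i,y_j)\,d\nu^n\geq\Big(\int G\Big)^n\Big(\iint A\,d\nu\,d\nu\Big)^{ab}.$$
By symmetry, the AM--GM inequality and Lemma~\ref{lem:reiher}, we have $\iint A\,d\nu\,d\nu\geq\iint W\,d\nu\,d\nu\geq d$.
Thus $J\geq d^{ab}(\int G)^n$, as required.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cor:classes}]
Li proved that $K_4$-free chordal graphs and graphs whose blocks are cliques or cycles are weighted-KNRS~\cite[Theorem 1.1]{Li}, and that disjoint unions preserve this property~\cite[Lemma 2.6]{Li}.
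Cographs are built from single vertices by disjoint unions and joins, and a wheel is the join of a cycle and a vertex.
So these are weighted-KNRS by Lemma~\ref{lem:join}.
Now apply Theorem~\ref{thm:all}(b) to $H^{(2k)}$ and Theorem~\ref{thm:CLM} to $H^{(2k-1)}$.
\end{proof}

\section{Concluding remarks}
Our results, together with Theorem~\ref{thm:CLM}, restrict any counterexample to Conjecture~\ref{conj:CLM}.
The graph $H$ would have to be irregular and KNRS without being weighted-KNRS.
The density would have to be less than $2\exp(-k/200)$, and the count would still be at least $\exp(-v(H))$ times the conjectured value.
We have not been able to exclude this possibility.

We made no attempt to optimize the constant $200$ in Theorem~\ref{thm:dom}.
However, some relation between $k$ and $d$ is necessary there, so this theorem cannot simply be extended to the remaining range.
The following is proved in Appendix~\ref{app}.

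\begin{prop}\label{prop:limit}
For every $k\geq1$ there are $d>0$ and a $d$-locally dense kernel $W$ with values in $[0,1]$ such that every doubly nonnegative $P\leq W^{2k+1}$ has $\int P<d^{2k+1}$.
\end{prop}

By Theorem~\ref{thm:all}(b), Conjecture~\ref{conj:CLM} would follow if every KNRS graph were weighted-KNRS.
It would also be interesting to know whether the hypothesis of Theorem~\ref{thm:main} can be weakened to the assumption that $H^{(1)}$ is Sidorenko.

\appendix
\section{Proof of Proposition~\ref{prop:limit}}\label{app}
Put $L=2k+1$ and let $D$ be large. Implicit constants depend only on $k$.
By a theorem of Bollob{\'a}s~\cite{Bo81}, there is a $D$-regular graph $G$ of girth greater than $10L$ whose independence number $\alpha$ is at most $2n(\log D)/D$, where $n=v(G)$.
Let $N$ be the adjacency matrix of $G$ with ones added on the diagonal, and let $W$ be the kernel on $V(G)$ with the same entries.
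The Motzkin--Straus theorem~\cite{MS65} states that $h^{\mathsf T}Nh\geq(\sum_xh(x))^2/\alpha$ for $h\geq0$. So $W$ is $d$-locally dense with $d=1/\alpha$.

A doubly nonnegative $P\leq W^L$ has the form $P=n^{1-L}X$, where $X$ is a positive semidefinite matrix and $0\leq X\leq N^L$, the power being the ordinary matrix power.
Let $X_j$ be the sum of the entries of $X$ over ordered pairs at distance $j$, so that $X_j=0$ for $j>L$.
Suppose that $x$ and $y$ are at distance $j\leq L$.
A walk from $x$ to $y$ counted by $N^L$ makes at most $\lfloor(L-j)/2\rfloor$ steps away from $y$, and each other step either stays put or moves to the unique neighbour closer to $y$.
Hence
$$X_j\leq3^LnD^{j+\lfloor(L-j)/2\rfloor}.$$
In particular, $X_j=O(nD^{L-1})$ for $j<L$, and $X_j=O(nD^{(L+j-1)/2})$ for even $j$.

To bound $X_L$, define vectors $z_x\in\mathbb R^{V(G)}$ by $z_x(w)=(-D^{-1/2})^{{\rm dist}(x,w)}$ if ${\rm dist}(x,w)\leq L$, and $z_x(w)=0$ otherwise.
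Let $x$ and $y$ be at distance $j\leq L$.
A vertex $w$ in both supports, at distance $i$ from the path between $x$ and $y$, contributes $(-1)^jD^{-j/2-i}$ to $z_x\cdot z_y$. There are at most $(j+1)D^i$ such vertices, and $x$ is one of them with $i=0$.
Therefore
$$D^{-j/2}\leq(-1)^j\,z_x\cdot z_y\leq(L+1)^2D^{-j/2}.$$
Since $\sum_{x,y}X(x,y)\,z_x\cdot z_y\geq0$ and $L$ is odd,
$$D^{-L/2}X_L\leq(L+1)^2\sum_{j\text{ even}}D^{-j/2}X_j=O\big(nD^{(L-1)/2}\big).$$
Thus $\sum_jX_j=O(nD^{L-1/2})$, and
$$d^{-L}\int P=\alpha^Ln^{-1-L}\sum_jX_j=O\big((\log D)^LD^{-1/2}\big).$$
This is less than $1$ when $D$ is large. \qed

\end{document}
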